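# Traveling waves of the forced β-plane equation beyond the threshold α = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini, Franzoi, Montalto and Terracina constructed traveling waves of the β-plane equation driven by a force of frequency λ and size λ^α with 1 < α < 2. They left open whether such waves exist for α ≥ 2. For forces with two phases, we construct smooth waves for every α > 2, and for α = 2 with a large coefficient. The result holds for a set of force profiles that is open in the smooth topology and dense in the uniform norm.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $\mathbf x\in\mathbb T^2$, consider
$$\partial_t v+\beta(-\Delta)^{-1}\partial_{\mathbf x_1}v+\mathbf u\cdot\nabla v=\Lambda f(\lambda\omega t-\mathsf J\mathbf x),\qquad \mathbf u=\nabla^\perp(-\Delta)^{-1}v.\tag{1}$$
Here $\mathsf J$ is an integer $\nu\times2$ matrix of rank two, the force is smooth with zero spatial mean, and $\omega\in\Omega=\{1\le|\omega|\le2\}\subset\mathbb R^\nu$. A *traveling wave* is a solution $v=V(\lambda\omega t-\mathsf J\mathbf x)$.

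### Known results

Bianchini, Franzoi, Montalto and Terracina [1] treat $\Lambda=\lambda^\alpha$ with $1<\alpha<2$ and $\nu\ge2$. For every nonzero profile $f$ and large $s$, they obtain waves with $\lambda^{\alpha-1}\lesssim\|V\|_{H^s}\lesssim\lambda^{\alpha-1+c}$. The exceptional set of $\omega$ has measure tending to zero as $\lambda\to\infty$. They write: "we do not know if solutions in the regime $\alpha\ge2$ might exist or not".

Feola, Franzoi and Montalto [2] proved long-time nonlinear stability of these waves for even forces, again for $1<\alpha<2$. Related constructions concern small forces [3, 4], MHD [5], and small unforced quasi-geostrophic waves [6]. To my knowledge, for $\alpha>2$ only degenerate cases were known, such as one-phase forces, for which the nonlinearity vanishes.

The threshold comes from scaling. After rescaling time and vorticity by $\lambda$, the force is $\Lambda\lambda^{-2}f$. Thus $\alpha<2$ is a small-data problem, while for $\alpha>2$ the data tend to infinity.

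### The new result

Fix $\nu=2$, $\beta\in\mathbb R$ and any invertible integer matrix $\mathsf J$. Denote the two phases by $(x,y)$. Let $\dot C^\infty$ be the space of smooth real functions on $\mathbb T^2$ with zero mean. Write $\langle f\rangle$ for the average in $x$, and $\partial^{-1}$ for the zero-mean primitive.

**Definition.** A profile $f\in\dot C^\infty$ is *$\kappa$-good* if there is a constant $C$ with the following property. Whenever $\lambda\ge C$ and $\Lambda\ge C\lambda^2$, for all $\omega\in\Omega$ outside a set of measure at most $\kappa$, equation (1) has a traveling wave $V\in\dot C^\infty$ satisfying
$$\Big\|V-\frac{\Lambda}{\lambda\omega_2}\,\partial_y^{-1}\langle f\rangle\Big\|_{L^\infty}\le C\big(\Lambda^{1/2}+\Lambda\lambda^{-2}\big).\tag{2}$$

**Theorem.**

**(a)** For every $f\in\dot C^\infty$ and all $\kappa,\varepsilon>0$, there is a smooth zero-mean function $h(y)$ with $\|h\|_{L^\infty}+\|h'\|_{L^1}<\varepsilon$ such that every profile in a $C^\infty$-neighbourhood of $f+h$ is $\kappa$-good.

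**(b)** The profiles that are $\kappa$-good for every $\kappa>0$ are dense in $\dot C^\infty$ for each $L^p$ norm, $p<\infty$.

There is no upper bound on $\Lambda$. The theorem covers $\Lambda=\lambda^\alpha$ for **every** $\alpha>2$, with a set of profiles independent of $\alpha$ and $\lambda$. It also covers $\alpha=2$ for large multiples of these profiles. For $\alpha>2$, part (b) gives frequency sets of asymptotically full measure, as in [1].

All the profiles constructed have $\langle f\rangle\ne0$. For $\alpha>2$, (2) therefore gives the exact order $\|V\|_{L^\infty}\asymp\lambda^{\alpha-1}$. For $\alpha<2$ the leading term is the linear response to the whole force. Here it is a shear wave that depends only on $\langle f\rangle$, although $f-\langle f\rangle$ need not be small.

I do not treat forces that depend on three or more phases, or all two-phase profiles, and I make no stability claim.

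### Method

The large shear vanishes on finitely many *critical lines*. A small change of the force creates a strong repulsive Dirac potential on these lines, which pins the stream function there. In streamline coordinates we can then solve the equation, uniformly in $\Lambda$, for prescribed vorticity on one transversal circle. Periodicity becomes a small-divisor equation on that circle.

Several ingredients have precedents.

- The coordinates are those of von Mises and Dubreil-Jacotin.
- Lemma 4 is a limiting absorption principle, in the spirit of inviscid damping theory [7].
- Shears $g$ with $g''/g$ close to a Dirac mass were used by Lin and Zeng [8], with the opposite sign, to create neutral modes.
- Separation of small divisors is used as in Craig and Wayne [9].
- Replacing Nash–Moser iteration by a fixed point argument follows an idea of Herman [10]; see also [11].

## 2. Normalization and notation

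Let $j_1,j_2$ be the rows of $\mathsf J$. Changing the sign of the first phase if necessary, assume $\det\mathsf J<0$. For $\omega_2\neq0$ put
$$\rho=\frac{\omega_1}{\omega_2},\qquad A=\frac{\Lambda|\det\mathsf J|}{(\lambda\omega_2|j_2|)^2},\qquad b=\frac{\beta\,\mathsf J(1,0)^\top}{\lambda\omega_2|j_2|^2},$$
$$\Delta_*=(\partial_y+c_1\partial_x)^2+c_2\partial_x^2,\qquad c_1=\frac{j_1\cdot j_2}{|j_2|^2},\qquad c_2=\frac{(\det\mathsf J)^2}{|j_2|^4}.$$
With $\{h,\tilde h\}=h_x\tilde h_y-h_y\tilde h_x$, the substitution $V=\Lambda(\lambda\omega_2A)^{-1}\Delta_*\psi$ turns (1) into
$$\{x-\rho y+\psi,\ \Delta_*\psi\}+b\cdot\nabla\psi=Af.\tag{3}$$
We shall solve (3) for $A$ large, $b$ small and most $\rho$.

For a function $h$ on $\mathbb T^2$, let $h_k(y)$ be its Fourier coefficients in the first variable. Put $h_{\ne}=h-\langle h\rangle$, and let $\langle\!\langle h\rangle\!\rangle$ be the mean over $\mathbb T^2$. Let $\tau_\xi h(x,y)=h(x+\xi,y)$.

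The norm of $W^{\pm1,p}(\mathbb T^2)$ is $\|\cdot\|_{\pm1,p}$, and $(\cdot,\cdot)$ is the duality pairing. Set
$$\|h\|_{Y^j}=\sum_{i\le j}\|\partial_x^ih\|_{1,2}.$$
Throughout, $\frac12<a<1$. In the variable $y$, $H^a$ means $H^a(0,2\pi)$, and $H^{-a}$ is its dual. Elements of $H^{-a}$ define periodic distributions. Let $X^{s,\pm a}$ have squared norm $\sum_k(1+k^2)^s\|h_k\|^2_{H^{\pm a}}$. We use three facts.

- **(F1)** If $s\ge0$ and $s+a<1$, then $W^{1,p}\subset H^{2-2/p}(\mathbb T^2)\subset X^{s,a}$ for $p<2$ close to $2$.
- **(F2)** If $2\le p<\infty$ and $s>\frac12-\frac2p$, then $X^{s,-a}$ maps continuously into $W^{-1,p}$ for $a$ close to $\frac12$. Indeed, $(1-\Delta)^{-1/2}$ maps it into $H_x^{1/2-1/p}H_y^{1/2-1/p}\subset L^p$.
- **(F3)** Since $H^a$ is an algebra, an element of $H^{-a}$ multiplies $X^{s,a}$ into $X^{s,-a}$. By Young's inequality, so does an element of $X^{2,-a}$ when $0\le s\le1$.

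## 3. The forces

Put $g_f=-\partial_y^{-2}\langle f\rangle$. Fix a *reference profile* $f^\circ$ such that $g^\circ=g_{f^\circ}$ has only simple zeros $y_j$. After a translation, they lie in $(0,2\pi)$. Let
$$\Sigma=\bigcup_j\mathbb T\times\{y_j\},\qquad \delta_\Sigma=\sum_j\delta_{y_j}.$$

For smooth $g$ that is $C^2$-close to $g^\circ$, put $\mathsf P_g=\mathrm{p.v.}(1/g)$ and $Q_g=g''\mathsf P_g$. The function $1/g$ differs from the sum of its simple poles by a uniformly bounded function, and $\mathrm{p.v.}(1/y)$ has bounded Fourier transform. Hence $g\mapsto\mathsf P_g\in H^{-a}$ is continuous for the $C^2$ topology.

Write $\mathsf P^\circ,Q^\circ$ when $g=g^\circ$, and set
$$\mathcal R=\Delta_*-Q^\circ,\qquad F^\circ=\partial_x^{-1}f^\circ_{\ne}.$$
Let $\mathcal H=\{\varphi\in W^{1,2}:\langle\varphi\rangle=0\}$, and let $\mathcal H_\Sigma$ be the subspace of functions vanishing on $\Sigma$. For an integer $M\ge1$ define
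$$\|\varphi\|_M^2=\|\varphi\|_{1,2}^2+M\|\varphi\|_{L^2(\Sigma)}^2,\qquad \|h\|_M^*=\sup\{(h,\varphi):\varphi\in\mathcal H,\ \|\varphi\|_M\le1\}.$$

**Lemma 1.** There is $c>0$ such that, for all large $M$ and all $\varphi\in\mathcal H$,
$$-((\mathcal R-M\delta_\Sigma)\varphi,\varphi)\ge c\|\varphi\|_M^2.$$

*Proof.* If $\varphi$ is smooth and vanishes near $\Sigma$, integration by parts gives
$$-(\mathcal R\varphi,\varphi)=\int (g^\circ)^2\big|(\partial_y+c_1\partial_x)(\varphi/g^\circ)\big|^2+c_2\varphi_x^2.$$
By density, $-(\mathcal R\varphi,\varphi)\ge c_2\|\varphi_x\|_{L^2}^2$ on $\mathcal H_\Sigma$. Also $|(Q^\circ\varphi,\varphi)|\le C\|\varphi\|^2_{X^{0,a}}$, so this term is weakly continuous on $W^{1,2}$.

It suffices to prove the inequality for one $M$. If it fails for all $M$, there are $\varphi_n\in\mathcal H$ with $\|\varphi_n\|_{1,2}=1$ and
$$-(\mathcal R\varphi_n,\varphi_n)+n\|\varphi_n\|_{L^2(\Sigma)}^2\le1/n.$$
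Any weak limit $\varphi$ lies in $\mathcal H_\Sigma$ and satisfies $-(\mathcal R\varphi,\varphi)\le0$, so $\varphi=0$. The potential term then tends to zero, and hence $\nabla\varphi_n\to0$ in $L^2$. This is a contradiction. ∎

By Lax–Milgram, there is $\psi_1\in\mathcal H_\Sigma$ such that $\mathcal R\psi_1-\mathsf P^\circ F^\circ$ vanishes on $\mathcal H_\Sigma$. The operator commutes with $x$-translations, so $\psi_1\in Y^j$ for all $j$.

Truncate the Fourier series of $\psi_1$ and approximate its coefficients by smooth functions vanishing near the $y_j$. This gives a smooth real $\chi$, vanishing near $\Sigma$ and with $\langle\chi\rangle=0$, such that
$$\phi_*=\psi_1-g^\circ\chi\quad\text{satisfies}\quad\|\partial_x\phi_*\|_{L^\infty}\le\tfrac14.$$
We fix $\chi$ and put $r^\circ=\mathcal R(g^\circ\chi)$. For every $M$,
$$(\mathcal R-M\delta_\Sigma)\phi_*+r^\circ-\mathsf P^\circ F^\circ=\sum_j m_j(x)\delta_{y_j},\tag{4}$$
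with smooth $m_j$ independent of $M$.

For large $M$, let $\mathcal V_M$ be the set of $f\in\dot C^\infty$ such that
$$\|g_f-g^\circ\|_{C^2}+\|f_{\ne}-f^\circ_{\ne}\|_{C^M}+\|Q_{g_f}-Q^\circ-M\delta_\Sigma\|_{H^{-1/2-1/M}}<1/M.$$
This set is open in $\dot C^\infty$.

**Lemma 2.** For every $\varepsilon>0$, the set $\mathcal V_M$ contains a profile $f=f^\circ+h(y)$ with $\|h\|_{L^\infty}+\|h'\|_{L^1}<\varepsilon$ and $g_f=g^\circ$ near each $y_j$.

*Proof.* Take $0\le\zeta\in C_c^\infty(1,2)$ with integral $1$. Put
$$\eta_n(s)=\frac{M}{ns}\,\zeta\Big(\frac1n\log\frac1s\Big)\mathbf 1_{s>0},\qquad h_n(y)=g^\circ(y)\sum_j\eta_n(y-y_j).$$
Then $\eta_n$ has integral $M$ and support in $(e^{-2n},e^{-n})$. Since $g^\circ(y_j)=0$, we have $\|h_n\|_{L^\infty}+\|h_n'\|_{L^1}=O(M/n)$.

Choose fixed cutoffs $\zeta_j$ with disjoint supports, equal to $1$ near $y_j$, and a fixed bump function $\zeta_0$ supported away from the zeros. Set
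$$g_n=g^\circ+\sum_j\zeta_j(y)\int_{y_j}^y(y-s)h_n(s)\,ds+\epsilon_n\zeta_0,$$
where $\epsilon_n\to0$ makes the mean zero. Then $g_n=g^\circ$ near each $y_j$, $g_n\to g^\circ$ in $C^2$, and $g_n''-(g^\circ)''-h_n\to0$ in $C^\infty$.

Moreover $g_n/g^\circ\to1$ uniformly. Thus $h_n/g_n\to M\delta_\Sigma$ weakly as measures, and hence strongly in every $H^{-a}$. Therefore $Q_{g_n}\to Q^\circ+M\delta_\Sigma$. Take $h=(g^\circ-g_n)''$ with $n$ large. ∎

**Lemma 3.** For $2\le p<\infty$ and $\varphi\in W^{1,p}$, uniformly in $M\ge0$,
$$\|\varphi\|_{1,p}\le C_p\big(\|\Delta_*\varphi-M\delta_\Sigma\varphi_{\ne}\|_{-1,p}+\|\varphi\|_{1,2}\big).$$

*Proof.* The estimate for $\langle\varphi\rangle$ is immediate. For $\varphi_{\ne}$, a partition of unity in $y$ reduces the claim to the equation $(\Delta_*-1-M\delta_0)\varphi=h$ on $\mathbb T\times\mathbb R$. With $\tilde\varphi=(\Delta_*-1)^{-1}h\in W^{1,p}$, we have
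$$\varphi_k(0)=\Big(1+\frac{M}{2\sqrt{1+c_2k^2}}\Big)^{-1}\tilde\varphi_k(0).$$
This multiplier is bounded by $1$ and has total variation at most $2$. By the Marcinkiewicz theorem it is uniformly bounded on $L^p(\mathbb T)$, and hence on the trace space $W^{1-1/p,p}(\mathbb T)$. Apply the Dirichlet estimate to $\varphi-\tilde\varphi$ on each half-cylinder. ∎

## 4. Streamline coordinates

Let $f\in\mathcal V_M$ and $|\rho|\le A^{1/2}$. Put $\Theta(x,y)=(x,y+\chi/A)$ and $c_0=b_1-\rho b_2$. Define $\tilde\Delta$ by $\tilde\Delta(h\circ\Theta)=(\Delta_*h)\circ\Theta$, and set
$$\tilde f=(1+\chi_y/A)(f\circ\Theta+c_0/A),\qquad q=-\langle\tilde f\rangle,\qquad F=\partial_x^{-1}\tilde f_{\ne}.$$
The function $q+c_0/A$ has zero mean and is independent of $\rho$. Let $g$ be the zero-mean periodic solution of $g''+b_2g=q+c_0/A$. Put
$$P(y)=\frac{\rho y}A+\int_0^yg,\qquad r=\tilde\Delta(x-AP)+Ag'+\frac{b_1\chi}A.$$
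As $A\to\infty$ and $b\to0$ with $f$ fixed, Taylor's formula gives, in $C^\infty$,
$$\tilde\Delta\to\Delta_*,\quad P'\to g_f,\quad q\to g_f'',\quad F\to\partial_x^{-1}f_{\ne},\quad r\to\Delta_*(g_f\chi)-g_f''\chi,\quad \partial_\rho(q,F,r)\to0.\tag{5}$$
The limit of $r$ involves only $g_f$ and $g_f'$, since the terms containing $g_f''$ cancel.

Define the periodic unknown $\phi$ by
$$(x-\rho y+\psi)\circ\Theta=z-AP(y),\qquad z=x+\phi(x,y).$$
When $z_x>0$, write the inverse as $x=z+u(z,y)$. Let $(\mathcal Cw)(x,y)=w(x+\phi,y)$, so that $\mathcal Cu=-\phi$. Put
$$\mathcal D\phi=\tilde\Delta\phi+b_2\phi-\langle\!\langle\phi\rangle\!\rangle,\qquad w=\mathcal C^{-1}(\mathcal D\phi+r),\qquad F^u(z,y)=F(z+u,y).$$

Equation (3) can be written as
$$\{x-\rho y+\psi,\ \Delta_*\psi+b_1y-b_2x\}=Af+c_0.$$
Pull this back by $\Theta$ and pass to $(z,y)$. The second entry becomes $w-Ag'+b_1y-b_2z$ plus a constant. The bracket becomes $z_x(\partial_y+AP'\partial_z)$ applied to that entry. Hence
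$$z_x(\partial_y+AP'\partial_z)w=A(\tilde f+z_xq)=A\partial_x(F+q\phi).$$
Thus (3) is equivalent to
$$(\partial_y+AP'\partial_z)w=A\partial_zH,\qquad H=F^u-qu.\tag{6}$$

For $k\ne0$, put $\mu=kA$ and define on $[0,2\pi]$
$$e_\mu=|\mu|^{1/2}e^{-i\mu P},\qquad S_\mu h(y)=i\mu\int_0^ye^{-i\mu(P(y)-P(y'))}h(y')\,dy'.$$
For a real zero-mean function $\Gamma\in L^2(\mathbb T)$, set
$$(SH)_k=S_\mu H_k,\qquad (E\Gamma)_k=|k|^{-39/4}e_\mu\Gamma_k,$$
with vanishing zero modes. Then $w=SH+E\Gamma$ solves the transport equation (6) on $\mathbb T\times[0,2\pi]$. Its values at $y=0$ and $y=2\pi$ agree exactly when
$$(e^{2\pi ik\rho}-1)\Gamma_k=N_k:=i\operatorname{sgn}(k)\,|k|^{39/4}\int_0^{2\pi}\overline{e_\mu}\,H_k\,dy\qquad(k\ne0).\tag{7}$$

**Lemma 4.** Let $g_0\in C^\infty[0,2\pi]$ have only simple zeros $\hat y_j$, all interior. As $|\mu|\to\infty$ and $P'\to g_0$ in $C^\infty$,
$$\Big\|e_\mu-\sum_j\mathsf a_j\delta_{\hat y_j}\Big\|_{H^{-a}}\to0,\qquad \Big\|S_\mu-\mathsf P_{g_0}-\sum_{j,l}\mathsf a_{jl}\,\delta_{\hat y_j}\otimes\delta_{\hat y_l}\Big\|_{H^a\to H^{-a}}\to0.$$
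The coefficients depend on $\mu$ and $P$, and satisfy $|\mathsf a_j|^2,|\mathsf a_{jl}|\le2\pi/\min_i|g_0'(\hat y_i)|$.

*Proof.* By conjugation, assume $\mu>0$. Consider
$$B(h,\varphi)=\int\varphi\,S_\mu h=i\mu\iint_{y'<y}e^{-i\mu(P(y)-P(y'))}h(y')\varphi(y)\,dy'dy.$$
Use a fine partition of unity. If $h$ and $\varphi$ are supported in disjoint intervals, then $B$ is either $0$ or $i\int\overline{e_\mu}h\cdot\int e_\mu\varphi$. This case follows from the assertion about $e_\mu$.

Otherwise both are supported in one chart in which, up to a constant, $P=\pm y$ or $P=\pm y^2/2$. The charts depend continuously on $P$. We absorb the Jacobians into $h$ and $\varphi$; this preserves $\mathrm{p.v.}\int h\varphi/P'$. By conjugation it suffices to treat the plus signs.

*Case $P=y$.* Here the functions need not vanish at the ends of the interval. The quantity $|B-\int h\varphi|$ is at most $C\mu\|h\|_{L^2}\|\varphi\|_{L^2}$. After one integration by parts in each variable, it is at most $C\mu^{-1}\|h\|_{H^1}\|\varphi\|_{H^1}$. Interpolation gives $C\mu^{1-2a}\|h\|_{H^a}\|\varphi\|_{H^a}$. Similarly $|\int e_\mu\varphi|\le C\mu^{1/2-a}\|\varphi\|_{H^a}$.

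*Case $P=y^2/2$.* Write $h=\int\hat h(l)e^{ily}dl$, and likewise for $\varphi$. Using the variables $(y+y')/2$ and $\mu(y-y')$ for $B$, and the Fresnel integral for $e_\mu$, we obtain
$$B=2\pi i\iint_{l+l'>0}e^{i(l^2-l'^2)/2\mu}\,\hat h(l')\hat\varphi(l)\,dl\,dl',\qquad \int e_\mu\varphi=\sqrt{2\pi}\,e^{-i\pi/4}\int e^{il^2/2\mu}\hat\varphi(l)\,dl.$$
For $\epsilon<a-\frac12$ we have $\int(1+|l|)^\epsilon|\hat h|\le C\|h\|_{H^a}$. Hence both expressions converge in norm. The limits are
$$\mathrm{p.v.}\int\frac{h\varphi}y+i\pi h(0)\varphi(0)\qquad\text{and}\qquad\sqrt{2\pi}\,e^{-i\pi/4}\varphi(0).$$
The Jacobian at the critical point is $|P''|^{-1/2}$, which gives the bounds on the coefficients. ∎

### Convention on uniformity

For $f\in\mathcal V_M$, choose $A_0(f,M)$ so large that the following holds for $A\ge A_0$ and $|b|\le1/A_0$. The errors in (5), measured in $C^M$, and the errors in Lemma 4, with $g_0=g_f$ and $a=\frac12+\frac1M$, are at most $1/M$. We require the same of the resulting expansions of $qe_\mu$ and of the operator $S_\mu q$. Call such a triple $(f,A,b)$ a *datum of level $M$*.

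From now on, *bounded* means bounded uniformly over all data of large level. The symbol $o(1)$ refers to $M\to\infty$, uniformly over the data. Constants may depend on $f^\circ$, $\chi$, the exponents, the orders of derivatives, and the radius $R$ introduced below.

By the definition of $\mathcal V_M$, uniformly in $k$,
$$S_\mu=\mathsf P^\circ+\mathcal B_k,\qquad S_\mu q=Q^\circ+M\delta_\Sigma+\mathcal B_k'.\tag{8}$$
Each of $\mathcal B_k,\mathcal B_k'$ is a bounded combination of the $\delta_{y_j}\otimes\delta_{y_l}$, plus $o(1)$ in $\mathcal L(H^a,H^{-a})$. Likewise, $e_\mu$ and $qe_\mu$ are bounded combinations of the $\delta_{y_j}$, plus $o(1)$ in $H^{-a}$.

Finally, $\partial_\rho e_\mu=-ikye_\mu$ and $\partial_\rho S_\mu=-ik[y,S_\mu]$. Since $M\delta_\Sigma$ commutes with multiplication by $y$,
$$\partial_\rho e_\mu,\quad\partial_\rho(qe_\mu),\quad\partial_\rho S_\mu,\quad\partial_\rho(S_\mu q)\quad\text{are }O(|k|)\text{ in these norms.}\tag{9}$$

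## 5. The equation with prescribed Γ

We introduce two auxiliary parameters. The parameter $\theta\in[0,1]$ is a homotopy parameter. The parameter $\xi\in\mathbb R$ replaces $F$, $r$ and the coefficients of $\tilde\Delta$ by their translates under $\tau_\xi$. Define
$$\mathcal G(u)=\mathcal C^{-1}(\mathcal D\phi+\theta r)-S(\theta F^u-qu)-E\Gamma.$$
The equation $\mathcal G=0$ is *covariant*: it is preserved by $(u,\xi,\Gamma)\mapsto(\tau_{\xi'}u,\xi+\xi',\tau_{\xi'}\Gamma)$.

**Proposition 5.** Fix $R>0$. For every datum of sufficiently large level, the equation $\mathcal G=0$ with $\theta=1$ has a covariant family of solutions $u(\xi,\Gamma,\rho)$, defined for $\|\Gamma\|_{L^2}<R$ and smooth in $(\xi,\Gamma)$. The quantities $N_k$ in (7) satisfy:

1. For $\sigma<3/4$ and all $n,m\ge0$,
$$\|\partial_\xi^nD_\Gamma^mN_k\|\le C|k|^{-\sigma},\qquad\|\partial_\rho\partial_\xi^nD_\Gamma^mN_k\|\le C|k|^{1-\sigma}.$$
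At $\Gamma=0$ the constants are independent of $R$.
2. For each fixed $k$, $\|D_\Gamma N_k\|=o(1)$.
3. For each fixed datum, the estimates in item 1 hold for all $n,m$ with finite constants.

*Proof.* Put $\mathsf p=1/(1+u_z)$ and $\mathsf n=-u_y/(1+u_z)$. In the coordinates $(z,y)$,
$$\phi_{xx}=\partial_z(\mathsf p^2/2),\qquad2\phi_{xy}=\partial_y\mathsf p+\partial_z(\mathsf p\mathsf n),\qquad\phi_{yy}=\partial_y\mathsf n+\partial_z(\mathsf n^2/2).$$
Consequently
$$\mathcal C^{-1}(\mathcal D\phi+\theta r)=\partial_z\mathcal P_1+\partial_y\mathcal P_2+\mathcal P_0+\langle\!\langle u\rangle\!\rangle.\tag{10}$$
The $\mathcal P_i$ are polynomials in $u,\nabla u,\mathsf p$, of degree at most two in $u_y$. Their coefficients are functions evaluated at $(z+u,y)$, whose $x$-derivatives of every order are bounded. Moreover,
$$\mathcal P_2=(1+O(1/A))\,\mathsf n+(c_1+O(1/A))\,\mathsf p.$$

Let
$$U=\{u:\partial_z^ju\in W^{2,4},\ j\le7\},\qquad U'=\{w:\partial_z^jw\in L^4,\ j\le7\}.$$
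We have the formula
$$SH(z,y)=A\int_0^yH_z\big(z-AP(y)+AP(y'),y'\big)\,dy'.$$
For a fixed datum, $S$ therefore costs one $z$-derivative, and $\partial_\rho S$ costs two. Hence $\mathcal G$ maps $\{u\in U:1+u_z>0\}$ to $U'$, smoothly in $(u,\theta,\xi,\Gamma)$. The map and its directional derivatives in these variables are $C^1$ in $\rho$.

Fix $\epsilon_0>0$ such that $\|h\|_{Y^6}\le\epsilon_0$ implies $\|h_x\|_{L^\infty}\le\frac14$. Call a solution $u\in U$ *admissible* if
$$\|\phi_{\ne}-\theta\tau_\xi\phi_*\|_{Y^6}\le\epsilon_0.\tag{11}$$
Then $\frac12\le z_x\le\frac32$. Steps 1–3 concern admissible solutions. By covariance, we estimate them at $\xi=0$.

**Step 1: integrability.** Since $S$ and $E$ have no zero mode, every $u$ satisfies
$$\langle z_x\,\mathcal C\mathcal G(u)\rangle=\langle z_x(\mathcal D\phi+\theta r)\rangle.\tag{12}$$
For a function $\varphi(y)$ we have $\|z_x\varphi\|_{1,2}\le C\|\varphi\|_{1,2}$. Because $\langle z_x\rangle=1$, for large $M$ we also have
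$$-(\mathcal D\varphi,z_x\varphi)\ge c\|\varphi\|_{1,2}^2.\tag{13}$$
Pairing (12) with $\langle\phi\rangle$ therefore bounds $\|\langle\phi\rangle\|_{1,2}$. So $\phi$ is bounded in $Y^6$.

By the chain rule, $\partial_z^ju$ is bounded in $L^\infty$ for $j\le5$, and $u_y$ is bounded in $L^2_yH^4_z$. Thus $u$ and $F^u$ are bounded in $X^{4,a}$, and $\mathcal P_2$ is bounded in $L^2_yH^4_z$. Also $\mathcal P_0,\mathcal P_1$ are bounded in $L^1_yH^4_z\subset X^{4,-a}$.

Let $\mathcal B,\mathcal B'$ act by (8) on the nonzero modes, and put
$$W=\theta\mathcal BF^u-\mathcal B'u+E\Gamma.$$
Call a distribution *concentrated in $X^{s,-a}$* if it equals $\sum_jm_j(z)\delta_{y_j}+o(1)$ in that space, with $m_j$ bounded in $H^s(\mathbb T)$. By (8), $W$ is concentrated in $X^{4,-a}$.

The equation now reads
$$\partial_y\mathcal P_2+M\delta_\Sigma u_{\ne}=-\partial_z\mathcal P_1-\mathcal P_0-\langle\!\langle u\rangle\!\rangle-Q^\circ u_{\ne}+\theta\mathsf P^\circ(F^u)_{\ne}+W.$$
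The right side is bounded in $X^{3,-a}$. Testing with a cutoff in $y$ around $y_j$ shows that $Mu_{\ne}(\cdot,y_j)$ is bounded in $H^3(\mathbb T)$. Hence $\mathcal P_2$ is bounded in $H^3_zH_y^{1-a}$.

Take $a$ close to $\frac12$ and solve for $u_y$. We find that $u,u_z,\phi,\phi_x$ are bounded in $W^{1,p}$ for every $p<\infty$. By Hölder's inequality and duality,
$$\mathcal C^{\pm1}\text{ and multiplication by }z_x^{\pm1}\text{ are bounded }W^{\pm1,p}\to W^{\pm1,p_1}\quad(1<p_1<p<\infty).\tag{14}$$

The adjoint of $\mathcal C$ is $(1+u_z)\mathcal C^{-1}$. It is bounded from $W^{1,2}$ to $X^{0,a}$ by (14) and (F1), and it is bounded on $L^2(\Sigma)$. Since $\|\varphi\|_{L^2(\Sigma)}\le M^{-1/2}\|\varphi\|_M$, we obtain
$$h\text{ concentrated in }X^{0,-a}\quad\Longrightarrow\quad\|\mathcal Ch\|_M^*=o(1).\tag{15}$$

**Step 2: the linearization.** The operator $\mathcal C$ commutes with multiplication by distributions in $y$. Also $\mathcal Cu_{\ne}=-\phi_{\ne}$ and $\langle F^u\rangle=\langle F\phi_x\rangle$. Therefore
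$$\mathcal C\mathcal G(u)=\mathcal D\phi+\theta r-(Q^\circ+M\delta_\Sigma)\phi_{\ne}-\theta\mathsf P^\circ(F-\langle F\phi_x\rangle)-\mathcal CW.\tag{16}$$
Differentiate at a solution in a smooth direction $\dot u$. Then $\dot\phi=-z_x\mathcal C\dot u$, and $\mathsf h:=\mathcal C\mathcal G'(u)\dot u$ satisfies
$$\mathsf h=\mathcal D\dot\phi-(Q^\circ+M\delta_\Sigma)\dot\phi_{\ne}-\theta\mathsf P^\circ\langle F_x\dot\phi\rangle-\mathcal CW^\sharp,\tag{17}$$
where
$$W^\sharp=\theta\mathcal B\big((F_x)^u\dot u\big)-\mathcal B'\dot u-\frac{W_z\,\dot u}{1+u_z}.$$
By (14), (F1) and (F3), the distribution $W^\sharp/\|\dot\phi\|_{1,2}$ is concentrated in $X^{s,-a}$ whenever $s\ge0$ and $s+a<1$.

Pair (17) with $\dot\phi_{\ne}$. The $x$-independent terms drop out, and $\tilde\Delta-\Delta_*$ and $b_2$ are $o(1)$. Lemma 1 and (15) give
$$\|\dot\phi_{\ne}\|_M\le C\|\mathsf h\|_M^*+o(1)\|\dot\phi\|_{1,2}.$$

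For the zero mode, differentiate (12):
$$\langle z_x\mathsf h\rangle=\langle z_x\mathcal D\dot\phi\rangle-\langle\dot\phi_{\ne}\,\partial_x(\mathcal D\phi+\theta r)\rangle.$$
Here $\partial_x(\mathcal D\phi+\theta r)$ is bounded in $W^{-1,2}$, and
$$\|\langle\dot\phi\rangle\dot\phi_{\ne}\|_{1,2}\le C\|\langle\dot\phi\rangle\|_{1,2}\|\dot\phi_{\ne}\|_{1,2}.$$
Pairing with $\langle\dot\phi\rangle$ and using (13) gives
$$\|\langle\dot\phi\rangle\|_{1,2}\le C\big(\|\dot\phi_{\ne}\|_{1,2}+\|\langle z_x\mathsf h\rangle\|_{-1,2}\big).$$
For large $M$, the two estimates combine to give
$$\|\dot\phi\|_{1,2}\le C\big(\|\mathsf h\|_M^*+\|\langle z_x\mathsf h\rangle\|_{-1,2}\big)\le C\|\mathsf h\|_{-1,2}.\tag{18}$$

By (F1)–(F3) and (14), the terms of (17) containing $Q^\circ$, $\mathsf P^\circ$ or $W^\sharp$ are $O(\|\dot\phi\|_{1,2})$ in every $W^{-1,p}$, $p<\infty$. Lemma 3 then gives $\|\dot\phi\|_{1,p}\le C\|\mathsf h\|_{-1,p}$. By (14),
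$$\|\dot u\|_{1,p_1}\le C\|\mathcal G'(u)\dot u\|_{-1,p}\qquad(2\le p_1<p<\infty).\tag{19}$$
Estimates (18) and (19) extend to $\dot u\in W^{2,4}$ by density.

For a fixed datum satisfying (18), estimate (19) holds for all exponents with finite constants. To see this, treat $M\delta_\Sigma$ like $Q^\circ$ and use the ordinary elliptic estimate for $\mathcal D$ in place of Lemma 3.

The operator $\mathcal G'(u):W^{2,4}\to L^4$ is a compact perturbation of a second-order elliptic operator with continuous coefficients. It has index zero and is injective by (19), so it is invertible. Difference quotients in $z$ show that it is also invertible from $U$ to $U'$. Thus each admissible solution lies on a unique local branch of solutions.

**Step 3: higher derivatives.** Along such a branch, consider
$$\mathfrak d=\partial_z^j\partial_\rho^i\partial_\xi^nD_\Gamma^m[h_1,\dots,h_m],\qquad i\le1,\quad\|h_l\|_{L^2}\le1.$$
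Call $i+j$ the *weight* of $\mathfrak d$. If $\Gamma$ and the $h_l$ are smooth, every $\mathfrak du$ exists in $U$, because covariance converts $z$-derivatives into $(\xi,\Gamma)$-derivatives. For arbitrary $\Gamma$, the argument below still applies to $\mathfrak d=\partial_z^j$ with $j\le7$.

We claim that
$$\mathfrak du\text{ is bounded in }W^{1,p}\quad\begin{cases}\text{for all }p<\infty&\text{if the weight is at most }9,\\ \text{for all }p<8/3&\text{if the weight is }10.\end{cases}\tag{20}$$
Use induction on the total order and, within each order, on $i$. Step 1 is the base case.

Applying $\mathfrak d$ to $\mathcal G=0$ expresses $\mathcal G'(u)\mathfrak du$ as a sum of four kinds of terms.

- *Terms from (10).* These are products, or first derivatives of products, of bounded coefficients and factors $\mathfrak d'u$, $\nabla\mathfrak d'u$ with $\mathfrak d'$ of lower order. At most one factor has weight $10$. By Hölder's inequality, the products are bounded in $L^p$ in the range stated in (20).
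- *Terms $S\Pi$.* Here $\Pi$ is a product of a derivative of $F$, evaluated at $(z+u,y)$, and lower-order factors $\mathfrak d'u$. Thus $\Pi$ is bounded in $W^{1,2}$. By (8), (F1) and (F2), $S\Pi$ is bounded in every $W^{-1,p}$.
- *Terms containing $\partial_\rho S$ or $\partial_\rho(Sq)$.* By (9), these are estimated in the same way at the cost of one $z$-derivative. This replaces $\partial_\rho$ by $\partial_z$, which is covered by the induction on $i$.
- *The term $\mathfrak d(E\Gamma)$.* It is bounded in $X^{39/4-i-j,-a}$. By (F2), it is bounded in $W^{-1,p}$ in the range stated in (20).

The operator $Sq$ is independent of $z,\xi,\Gamma$. Its large part $M\delta_\Sigma$ therefore occurs only in $\mathcal G'(u)$. Now (19) proves (20).

**Step 4: continuation.** Subtract $\theta$ times (4) from (16) and test against $\mathcal H$. By (5) and (15),
$$\|(\mathcal R-M\delta_\Sigma)(\phi_{\ne}-\theta\phi_*)\|_M^*=o(1).$$
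Lemma 1 gives $\|\phi_{\ne}-\theta\phi_*\|_{1,2}=o(1)$. By (20) for $\partial_z^j$ with $j\le7$, $\phi$ is bounded in $Y^7$. Interpolation shows that the left side of (11) is $o(1)$.

Thus (11) is strict for large $M$. The projection from admissible solutions to the parameters $(\theta,\xi,\Gamma,\rho)$ is then a local homeomorphism.

For a fixed datum this projection is also proper. Indeed, the terms containing $S$ and $E$ have a fixed $L^\infty$ bound, so ellipticity of $\mathcal D$ bounds $\phi$ and $u$ in $W^{2,4}$. Difference quotients then bound $\partial_z^ju$ in $W^{2,4}$ for $j\le8$. If the parameters converge, a subsequence of solutions converges in $C^1$. It then converges in $W^{2,4}$ by ellipticity, and in $U$ by interpolation.

The projection is therefore a covering of a convex set. Take the sheet containing $u=0$ at $(\theta,\Gamma)=(0,0)$. Uniqueness of this sheet implies covariance. Its restriction to $\theta=1$ is the required family.

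**Step 5: estimates of $N_k$.** By (20), the $(\xi,\Gamma)$-derivatives of $u$ and $F^u$ are bounded in $X^{11-a,a}$. Their $\rho$-derivatives are bounded in $X^{10-a,a}$. Since $e_\mu$ and $qe_\mu$ are bounded in $H^{-a}$, (7) and (9) give item 1 with $\sigma=\frac54-a$.

These bounds extend from smooth $\Gamma,h_l$ by continuity. At $\Gamma=0$ we may run the estimates with $R=1$. Item 3 follows from the fixed-datum form of (19).

For $\dot u=D_\Gamma u[h]$ with $\|h\|_{L^2}\le1$, we have $\mathsf h=\mathcal CEh$. Then $\langle z_x\mathsf h\rangle=0$, and $\|\mathsf h\|_M^*=o(1)$ by (15). By (18), (14) and (F1), both $\dot u$ and $(F_x)^u\dot u$ are $o(1)$ in $X^{0,a}$. This proves item 2. ∎

## 6. The small-divisor equation

Put $d_k=e^{2\pi ik\rho}-1$. All indices $k,l$ in this section are nonzero, and $\|\Gamma\|_{H^j}^2=\sum|k|^{2j}|\Gamma_k|^2$.

**Lemma 6.** Given a compact interval $I$, $0<\gamma<\frac14$ and $R,C_0>0$, there is $\epsilon>0$ with the following property.

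Let $N_k(\xi,\Gamma,\rho)$ be defined for $\xi\in\mathbb R$, $\|\Gamma\|_{L^2}<2R$ and $\rho\in I$. Assume that these functions are smooth in $(\xi,\Gamma)$, that each derivative is $O(|k|^{-0.7})$, that $N_{-k}=\overline{N_k}$, and that
$$N_k(\xi+\xi',\tau_{\xi'}\Gamma,\rho)=e^{ik\xi'}N_k(\xi,\Gamma,\rho).$$
For $n+m\le10$, assume also:

- $\partial_\xi^nD_\Gamma^mN_k$ is Lipschitz in $\rho$ with constant $C_0|k|^{0.3}$;
- $\|\partial_\xi^nD_\Gamma^mN_k\|\le\epsilon|k|^{-0.7}$ if $m\ge1$;
- $|\partial_\xi^nN_k(0,0,\rho)|\le\frac18\gamma R|k|^{-0.7}$.

Then, for all $\rho\in I$ outside a set of measure at most $C_I\gamma$, the system $d_k\Gamma_k=N_k(0,\Gamma,\rho)$ has a smooth real solution with $\|\Gamma\|_{H^8}\le R$. The constant $C_I$ depends only on $I$.

*Proof.* Constants $C$ may depend on $I,\gamma,R,C_0$, but not on $\epsilon$. Let
$$I_\gamma=\{\rho\in I:|d_k|\ge2\gamma|k|^{-1.1}\text{ for all }k\}.$$
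Its complement has measure $O_I(\gamma)$. Let $\rho\in I_\gamma$ and $\Gamma\in\mathcal K=\{\|\Gamma\|_{H^8}\le R\}$.

**The differentiated equation.** At $\xi=0$ put $Z_k=\partial_\xi N_k$ and $K_{kl}=D_\Gamma N_k[e^{ilz}]$, extending the derivative complex-linearly. Covariance gives
$$ikN_k=Z_k+\sum_lK_{kl}\,il\,\Gamma_l.\tag{21}$$
Along the curve $\xi\mapsto(\xi,\tau_\xi\Gamma)$, the quantities $Z_k$ and $K_{kl}$ are multiplied by $e^{ik\xi}$ and $e^{i(k-l)\xi}$. Differentiating eight times along this curve yields
$$|K_{kl}|\le C\epsilon|k|^{-0.7}(1+|k-l|)^{-8},\qquad|Z_k|\le\big(\tfrac18\gamma R+C\epsilon\big)|k|^{-8.7}.\tag{22}$$

Let $K'$ be the off-diagonal part of $K$. Define
$$\tilde d_k=d_k-K_{kk},\qquad\vartheta_k=\frac1{\max(|\tilde d_k|,\gamma|k|^{-1.1})},\qquad T_k=\overline{\tilde d_k}\,\vartheta_k^2.$$
Then $|T_k|\le\vartheta_k$ and $\frac13\le\vartheta_k\le|k|^{1.1}/\gamma$. We shall solve
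$$h=T(Z+K'h)\tag{23}$$
and put $\Phi(\Gamma)=\partial_z^{-1}h$.

**Separation.** Let $n=|k-l|\ge1$. Since $|d_k-d_l|=|d_{k-l}|\ge2\gamma n^{-1.1}$, one of the two indices, say $k_*$, satisfies $|d_{k_*}|\ge\gamma n^{-1.1}$.

If $|k_*|^{0.7}\ge n^{1.1}$, then (22) gives $\vartheta_{k_*}\le2n^{1.1}/\gamma$ for small $\epsilon$. Otherwise $\vartheta_{k_*}\le|k_*|^{1.1}/\gamma\le n^2/\gamma$. Since $|l|\le2n|k|$, in both cases
$$(\vartheta_k\vartheta_l)^{1/2}\le C|k|^{0.55}n^2.\tag{24}$$

Put $[h]_s=\sup_k|k|^s\vartheta_k^{-1/2}|h_k|$. We claim that
$$[TK'h]_{s+0.15}\le C\epsilon[h]_s\qquad(2\le s\le8).\tag{25}$$
To prove this, we sum $|k|^{s+0.15}|l|^{-s}(\vartheta_k\vartheta_l)^{1/2}|K_{kl}|$ over $l\ne k$. For $|l|\ge|k|/2$, (24) bounds the summand by $C\epsilon n^{-6}$. For $|l|<|k|/2$, the upper bounds on $\vartheta_k,\vartheta_l$ bound it by $C\epsilon|l|^{0.55-s}$. Both bounds are summable.

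Thus (23) has a unique solution with $[h]_2<\infty$, and
$$[h]_{8.15}\le2\gamma^{-1/2}\big(\tfrac18\gamma R+C\epsilon\big).$$
In particular $|h_k|\le C|k|^{-7.6}$. Since $\sum_{k\ne0}|k|^{-1.2}\le12$, for every $j$ we have
$$\|\partial_z^{-1}h\|_{H^j}\le3.5\,\gamma^{-1/2}[h]_{j+0.15}.\tag{26}$$
Hence $\Phi$ maps $\mathcal K$ into itself when $\epsilon$ is small. It preserves reality.

**Contraction.** Let $\triangle$ denote the difference between two values of $(\Gamma,\rho)\in\mathcal K\times I_\gamma$, and put $\mathsf e=\epsilon\|\triangle\Gamma\|_{H^4}+|\triangle\rho|$. Repeat the proof of (22), with four derivatives for the variation in $\Gamma$ and eight for the variation in $\rho$. This gives
$$|\triangle Z_k|\le C\mathsf e|k|^{-4.7},\qquad|\triangle K_{kl}|\le C\mathsf e|k|^{-0.7}|l|(1+|k-l|)^{-4}.\tag{27}$$
As a function of $\tilde d_k$, $T_k$ is Lipschitz with constant $\gamma^{-2}|k|^{2.2}$. Therefore $|\triangle T_k|\le C\mathsf e|k|^{3.2}$.

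With superscripts indicating the two points,
$$(1-T^{(1)}K'^{(1)})\triangle h=T^{(1)}\big(\triangle Z+(\triangle K')h^{(2)}\big)+(\triangle T)\big(Z^{(2)}+K'^{(2)}h^{(2)}\big).$$
The first bracket on the right is $O(\mathsf e|k|^{-4.7})$. The last term is $O(\mathsf e|k|^{3.2-8.3})$. Using the weights at the first point, (25) gives $[\triangle h]_{4.15}\le C\mathsf e$. By (26), $\|\triangle\Phi\|_{H^4}\le C\mathsf e$.

The set $\mathcal K$ is complete for the $H^4$ norm. So $\Phi$ has a unique fixed point $\Gamma(\rho)$. It is Lipschitz from $I_\gamma$ to $H^4$, with a constant independent of $\epsilon$.

**Regularity.** Suppose the fixed point lies in $H^j$ for a real $j\ge8$. Then $\xi\mapsto\tau_\xi\Gamma$ is of Hölder class $C^j$ with values in $L^2$. Hence (22) holds with the exponents $8$ and $8.7$ replaced by $j$ and $j+0.7$, with finite constants.

Estimate (25) then holds for $2\le s\le j$ with a finite constant. Iterating (23) finitely many times gives $[h]_{j+0.15}<\infty$. Thus $|\Gamma_k|\le C|k|^{-j-0.6}$, and $\Gamma\in H^{j+0.05}$. Therefore $\Gamma$ is smooth.

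**Measure.** By (21) and (23), the fixed point satisfies $\Gamma_k=T_k(N_k-K_{kk}\Gamma_k)$. This is the desired equation whenever $|\tilde d_k|\ge\gamma|k|^{-1.1}$.

By (27), the function $\rho\mapsto K_{kk}(\Gamma(\rho),\rho)$ has Lipschitz constant $C|k|^{0.3}$ on $I_\gamma$. This is at most $|k|$ for $|k|\ge k_0$, where $k_0$ is independent of $\epsilon$. For $|k|<k_0$, the required inequality holds throughout $I_\gamma$ when $\epsilon$ is small.

For $|k|\ge k_0$, it can fail only where $|d_k|\le\frac12$. That set consists of $O_I(|k|)$ intervals, and on each of them $|\triangle d_k|\ge4|k||\triangle\rho|$. In each interval, the failures within $I_\gamma$ therefore form a set of diameter at most $\gamma|k|^{-2.1}$. Summing over the intervals and over $k$ gives $O_I(\gamma)$. ∎

## 7. Proof of the theorem

### Part (a)

By Sard's theorem, $g_f+s_1\cos y+s_2\sin y$ has only simple zeros for almost every $(s_1,s_2)$. An arbitrarily small change of $f$, depending only on $y$, therefore gives a reference profile $f^\circ$. By Lemma 2, it suffices to show that every profile in $\mathcal V_M$ is $\kappa$-good when $M$ is large.

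**Choice of constants.** Discard the strip $|\omega_2|<\kappa/16$, whose measure in $\Omega$ is at most $\kappa/2$. Then $\rho\in I=[-32/\kappa,32/\kappa]$. Choose the constants in the following order.

1. Choose $\gamma<\frac14$ with $4C_I\gamma\le\kappa/2$.
2. Choose $R$ so that the last hypothesis of Lemma 6 holds. This is possible because the bounds of Proposition 5 at $\Gamma=0$ do not depend on $R$.
3. Apply Proposition 5 with radius $3R$, with $\sigma=0.72$ and with $n+m\le11$. This determines $C_0$, and hence the $\epsilon$ of Lemma 6.
4. Take $M$ large.

We check the smallness hypothesis of Lemma 6. For large $|k|$ it follows from $0.72>0.7$. For the finitely many remaining $k$, we have $D_\Gamma N_k=o(1)$, and its derivatives up to order ten are bounded. By the Landau–Kolmogorov interpolation inequality, its derivatives up to order nine are $o(1)$ on the ball of radius $2R$.

Lemma 6 therefore applies to every datum of level $M$ with $A^{1/2}\ge32/\kappa$. For $\rho$ outside a set of measure at most $C_I\gamma$, it gives a smooth solution $\Gamma$ of (7). The function $u=u(0,\Gamma,\rho)$ then solves (6) on the whole torus.

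**Smoothness.** By covariance, $\tau_\xi u=u(\xi,\tau_\xi\Gamma,\rho)$ is a smooth curve in $U$. So all $z$-derivatives of $u$ lie in $W^{2,4}$.

Suppose they all lie in $W^{n,4}$, with $n\ge2$. By (6), all $z$-derivatives of $w$ lie in $W^{n-1,4}$. Solving $w=\mathcal C^{-1}(\mathcal D\phi+r)$ for $u_{yy}$ shows that all $z$-derivatives of $u$ lie in $W^{n+1,4}$. Thus $u$, $\phi$ and $\psi$ are smooth, and $\psi$ solves (3).

**Size.** Constants may now depend on $f$. Van der Corput's lemma gives $\|S_\mu H_k\|_{L^\infty}\le C|\mu|^{1/2}\|H_k\|_{H^1}$. Summing over $k$ and using Step 1, we get $\|w\|_{L^\infty}\le CA^{1/2}$. Moreover,
$$(\Delta_*\psi)\circ\Theta=-Ag'+\mathcal Cw+O(1),\qquad-g'=\partial_y^{-1}\langle f\rangle+O(A^{-1}+|b|).$$
Since $\Theta=\mathrm{id}+O(1/A)$, it follows that
$$\|\Delta_*\psi-A\partial_y^{-1}\langle f\rangle\|_{L^\infty}\le C(A^{1/2}+A|b|).$$
After undoing the normalization, this is (2).

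**Frequencies.** For fixed $\omega_2$, the numbers $A$ and $b$ are fixed. They form a datum of level $M$ once $\lambda$ and $\Lambda/\lambda^2$ are large, uniformly for $\kappa/16\le|\omega_2|\le2$.

The set of such $\omega$ admitting a smooth solution that satisfies (2) is the projection of a closed subset of a Polish space. It is therefore Lebesgue measurable. Since $d\omega_1=|\omega_2|\,d\rho$, Fubini's theorem bounds its complement in $\Omega$ by $\kappa/2+4C_I\gamma\le\kappa$.

### Part (b)

Start from a profile for which $g_f$ has only simple zeros. Near each zero, use a cutoff at scale $1/n$ to replace $g_f$ by its tangent line and $f_{\ne}$ by zero. Restore the zero mean of $g_f$ with a small bump away from the zeros.

This changes $g_f$ by $O(1/n)$ in $C^1$, and it changes the profile by $O(n^{-1/p})$ in $L^p$. We may thus assume that the reference profile $f^\circ$ vanishes near $\Sigma$.

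Fix $M$ so large that Proposition 5 applies with radius $3$, with $\sigma=0.72$ and with $n+m\le11$. By Lemma 2, choose $f\in\mathcal V_M$ arbitrarily close to $f^\circ$ in the uniform norm. This $f$ still vanishes near $\Sigma$, and $g_f$ has the same zeros $y_j$.

Now let $A\to\infty$ and $b\to0$, with $f$ and $M$ fixed. For each $k$, the function $H_k=(F^u-qu)_k$ stays bounded in $H^1$, and $H_k(y_j)\to0$ by (5). Lemma 4 gives $N_k\to0$, uniformly in the parameters.

As in part (a), interpolation and the inequality $0.72>0.7$ give
$$\sup_k|k|^{0.7}\|\partial_\xi^nD_\Gamma^mN_k\|\to0\qquad(n+m\le10,\ \|\Gamma\|_{L^2}<2).$$
Hence, for every $I$ and every $\gamma$, Lemma 6 applies with $R=1$ once $A$ is large and $b$ is small. The rest of the proof of (a) shows that this $f$ is $\kappa$-good for every $\kappa>0$. ∎
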